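\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper,top=3cm,bottom=2.5cm,left=2.75cm,right=2.75cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\newcommand{\bC}{\mathbf{C}}
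\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of categorical Torelli for Fano double covers]{A short proof of the categorical Torelli theorems for higher Picard rank Fano double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacovskis and Meinsma showed that a very general Fano threefold in Family 2-6(b), 2-8 or 3-1 can be recovered from its Kuznetsov component, as can a very general Verra fourfold. We give a shorter proof of both results. For the threefolds, one argument covers all three families: a Hodge isometry between the transcendental lattices of two branch K3 surfaces is induced, up to sign, by an automorphism of the ambient product of projective spaces. For Verra fourfolds, the same lattice argument combines with the pigeonhole principle and a residue computation. No counting formula for Fourier--Mukai partners is needed.
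\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{categorical Torelli theorem} recovers a variety $X$ from a distinguished piece $\cA_X$ of its bounded derived category $\Db(X)$, called the \emph{Kuznetsov component}. Jacovskis and Meinsma \cite{JM} obtained such theorems for four families of smooth Fano double covers $f\colon X\to Y$ of Picard rank at least two. Their families and Kuznetsov components are listed below. In the first three, the branch divisor $Z$ is a smooth member of $|-K_Y|$, hence a K3 surface.

\begin{enumerate}
\item \textbf{Family 2-6(b).} Here $Y\subset\bP^2\times\bP^2$ is a smooth $(1,1)$-divisor, and $\cA_X$ is the right orthogonal to the pullback of $\Db(\bP^2)$ along one of the projections.
\item \textbf{Family 2-8.} Here $Y$ is the blow-up of a point of $\bP^3$, with hyperplane class $H$ and exceptional divisor $E$, and
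\[
\cA_X=\langle\cO(-H),\cO(-E),\cO\rangle^\perp.
\]
\item \textbf{Family 3-1.} Here $Y=(\bP^1)^3$ and
\[
\cA_X=\langle\cO,\cO(1,0,0),\cO(0,1,0),\cO(0,0,1)\rangle^\perp.
\]
\item \textbf{Verra fourfolds.} These are the double covers $V\to\bP^2\times\bP^2$ branched in a smooth $(2,2)$-divisor, with
\[
\cA_V=\langle\cO(-1,0),\cO,\cO(1,0),\cO(0,1),\cO(1,1),\cO(2,1)\rangle^\perp.
\]
\end{enumerate}

The purpose of this note is to give simpler proofs of the two main theorems of \cite{JM}. As in that paper, a threefold is called \emph{$Z$-general} if $\NS(Z)$ is isometric to the lattice spanned by the classes coming from $Y$. Very general members have this property (see Definition \ref{def:general}).

\begin{maintheorem}[{\cite[Theorem 7.1]{JM}}]\label{thm:A}
Let $X$ and $X'$ be smooth members of the same family, one of 2-6(b), 2-8 and 3-1, and assume that $X$ is $Z$-general. If $\cA_X\simeq\cA_{X'}$, then $X\simeq X'$.
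\end{maintheorem}

\begin{maintheorem}[{cf.\ \cite[Theorem 7.2]{JM}}]\label{thm:B}
Let $V$ be a very general Verra fourfold. Let $V'$ be any Verra fourfold whose first projection to $\bP^2$ has a smooth discriminant curve, for instance a general one. If $\cA_V\simeq\cA_{V'}$, then $V\simeq V'$.
\end{maintheorem}

\subsection*{Sketch of the proof}
Write $T(Z)$ for the transcendental lattice. Theorem \ref{thm:A} follows from the implications
\[
\cA_X\simeq\cA_{X'}\implies\Db(Z)\simeq\Db(Z')\implies T(Z)\simeq T(Z')\implies X\simeq X'.
\]
For the first, we note that $Y$ is always a $\bP^1$-bundle over a surface, so a single computation applies to all three families (Theorem \ref{thm:equivariant}). The second is the derived Torelli theorem.

The main simplification is in the third (Theorem \ref{thm:lattice}). The threefold $Y$ lies in a product of projective spaces, whose hyperplane classes restrict to a basis $h_1,\dots,h_r$ of $\NS(Z)$. Up to sign, every isometry of the discriminant group of $\NS(Z)$ comes from a permutation of this basis. So any Hodge isometry $T(Z')\simeq T(Z)$ extends, up to sign, to one of $H^2$ sending the $h_i'$ to the $h_i$ in some order. The Torelli theorem then gives an isomorphism $Z\simeq Z'$ that is \emph{already compatible with the embeddings}. We never have to decide whether $Z$ has Fourier--Mukai partners, or to classify its projective models.

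For Theorem \ref{thm:B}, the two projections of $V$ and the first projection of $V'$ give three derived equivalent twisted K3 surfaces. A lattice of discriminant $8$ has at most two even overlattices of index $2$, so two of the three surfaces are isomorphic (Lemma \ref{lem:pigeonhole}). Each surface determines the equation of its fourfold (Proposition \ref{prop:reconstruction}), and a dimension count excludes the case that the isomorphic pair is the one coming from $V$ (Lemma \ref{lem:verygeneral}).

\subsection*{Relation to previous work}
The passage from $\cA_X$ to $Z$ through the equivariant category is taken from \cite{JM}, and earlier from \cite[Theorem 9.9]{JLLZ}; see also \cite[Lemma 4.9]{BP} and \cite[Lemma 6.2]{DJR}. Propositions \ref{prop:serre} and \ref{prop:branch} are special cases of results of Kuznetsov \cite{KuzCY} and Kuznetsov--Perry \cite[Theorem 1.1]{KP}. We include their short proofs.

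From that point on, \cite{JM} works family by family. It shows that $Z$ has no non-trivial Fourier--Mukai partners, using the counting formula of \cite{HLOY}, the reduction theory of binary forms, and Tate--Shafarevich groups. It then shows that the abstract surface $Z$ determines $X$, by classifying double plane structures, quartic models and elliptic fibrations. Section \ref{sec:lattice} replaces both steps. Its tool is Nikulin's gluing of lattices \cite{Nik}, which also underlies \cite{HLOY}.

For Verra fourfolds, \cite{JM} relies on Ma's counting formula \cite{Ma}, on van Geemen's description of $2$-torsion Brauer classes \cite[\S9]{vG}, and on the fact, from \cite{KKM}, that the two associated K3 surfaces differ in general. We use none of these results, but several ideas in Section \ref{sec:verra} are not new. The two overlattices, and the recovery of a fourfold from its twisted K3 surface, appear in \cite[\S9.8]{vG} and \cite{KKM}. Recovering a symmetric matrix from its cokernel is classical \cite{Bea,Ver}. The injectivity \eqref{eq:injective} is a known result of Ford; see \cite[\S3]{JMM} and also \cite{IOOV}.

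The sequel \cite{JMM} takes \cite[Theorem 7.2]{JM} as an input. The recent reconstruction theorems of Lin and Zhang \cite{LZ} concern other data, such as the larger category $\cO_X^\perp$ or a component together with its rotation functor.

\subsection*{Notation and conventions}
The base field is $\bC$. Functors are derived, and equivalences are exact and $\bC$-linear. They are not assumed to be of Fourier--Mukai type. Pullbacks of divisors and line bundles keep their names, and data attached to $X'$ carry a prime.

\section{Background}\label{sec:background}

\subsection{Derived categories}

\begin{lemma}\label{lem:rotate}
On a smooth projective variety $W$, the sequence $\cE_1,\dots,\cE_n$ is an exceptional collection if and only if $\cE_n\otimes\omega_W,\cE_1,\dots,\cE_{n-1}$ is one. In that case their right orthogonals are equivalent.
\end{lemma}

\begin{proof}
Serre duality gives the first claim. If $\cA$ is the first orthogonal, it also gives $\Db(W)=\langle\cE_n\otimes\omega_W,\cA,\cE_1,\dots,\cE_{n-1}\rangle$. Now mutate $\cA$ to the left.
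\end{proof}

Let $f\colon X\to Y$ be a double cover of smooth projective varieties, and let $j\colon Z\hookrightarrow X$ be the ramification divisor. We write $\tau$ for the pushforward along the covering involution, so that $\tau^2=\id$. For a $\tau$-invariant admissible subcategory $\cA\subset\Db(X)$, the \emph{equivariant category} $\cA^{\mu_2}$ consists of the pairs $(\cF,\phi)$ with $\cF\in\cA$ and $\phi\colon\cF\to\tau\cF$ satisfying $\tau(\phi)\phi=\id$. It is triangulated, and a triangle is distinguished exactly when its underlying triangle in $\cA$ is \cite[\S3.2]{KP}.

\begin{theorem}[{\cite[Theorem 4.1]{KP}}]\label{thm:root}
With their natural equivariant structures, $f^*$ and $j_*$ are fully faithful functors to $\Db(X)^{\mu_2}$, and $\Db(X)^{\mu_2}=\langle f^*\Db(Y),j_*\Db(Z)\rangle$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.13, Theorem 4.2]{KuzQuad}}]\label{thm:quadric}
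Let $p\colon V\to\bP^2$ be a flat quadric surface bundle with smooth discriminant curve, and let $S\to\bP^2$ be the discriminant double cover. The even Clifford algebra of $p$ is the pushforward of a rank $4$ Azumaya algebra on $S$. If $\alpha\in\Br(S)_2$ is its class, then
\[
\langle p^*\Db(\bP^2),\,p^*\Db(\bP^2)\otimes\cO_{V/\bP^2}(1)\rangle^\perp\simeq\Db(S,\alpha).
\]
\end{theorem}

\subsection{Lattices and K3 surfaces}
For an even lattice $L$, the group $A_L=L^*/L$ carries a non-degenerate $\bQ/\bZ$-valued pairing $b$ and a $\bQ/2\bZ$-valued quadratic form $q$. Its order is the \emph{discriminant} of $L$. For a projective K3 surface $Z$, the unimodularity of $H^2(Z,\bZ)$ gives a natural isomorphism $A_{T(Z)}\simeq A_{\NS(Z)}$, which changes the sign of $q$.

\begin{theorem}[Gluing and Torelli; {\cite[\S1.6]{Nik}, \cite[Theorem 7.5.3]{Huy}}]\label{thm:torelli}
Let $Z$ and $Z'$ be projective K3 surfaces. Suppose that a Hodge isometry $T(Z')\to T(Z)$ and an isometry $\NS(Z')\to\NS(Z)$ induce the same map on discriminant groups, and that the latter sends some ample class to an ample class. Then both are induced by one isomorphism $Z\to Z'$.
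\end{theorem}

Under the identification $\Br(Z)=\Hom(T(Z),\bQ/\bZ)$, a Brauer class $\alpha$ defines the Hodge lattice $T(Z,\alpha)=\ker\alpha$.

\begin{theorem}[Derived Torelli; {\cite{Orl}, \cite[Theorem 0.4]{HS}, \cite[Theorem 1.1]{CS}}]\label{thm:derived}
Let $(Z,\alpha)$ and $(Z',\alpha')$ be projective K3 surfaces with Brauer classes, possibly trivial. If $\Db(Z,\alpha)\simeq\Db(Z',\alpha')$, then there is a Hodge isometry $T(Z,\alpha)\simeq T(Z',\alpha')$.
\end{theorem}

\subsection{Square roots}

\begin{lemma}\label{lem:sqrt}
To each automorphism $u$ in a $\bC$-linear category with finite-dimensional Hom-spaces one can assign a square root $\sqrt u$, which is a polynomial in $u$. The assignment commutes with linear functors, and $gu=u'g$ implies $g\sqrt u=\sqrt{u'}g$.
\end{lemma}

\begin{proof}
Fix a germ of $\sqrt z$ at each point of $\bC^*$. Take a polynomial $m$ with $m(0)\ne0$ and $m(u)=0$, and a polynomial $P$ agreeing with the chosen germs modulo $m$. Then $P(u)^2=u$, and $\sqrt u\coloneqq P(u)$ is independent of $m$ and $P$. The remaining claims hold because one pair $m,P$ serves any two given automorphisms.
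\end{proof}

\section{The families and their associated K3 surfaces}\label{sec:families}

\subsection{The threefolds}
We embed $Y$ in a product $\Pi=\bP^{n_1}\times\dots\times\bP^{n_r}$ as in the table below. Let $H_i$ be the hyperplane class of the $i$-th factor, and put
\[
D=H_1+\dots+H_r,\qquad h_i=H_i|_Z.
\]
In each case $K_Y=-2D$, so $Z\in|2D|$ and $K_X=-D$. Let $L$ be the lattice with basis $h_1,\dots,h_r$. Its form is $h_i\cdot h_j=2D\cdot H_i\cdot H_j$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c}
\text{Family}&\Pi&\text{equations of }Y&L&|A_L|\\ \hline
\text{2-6(b)}&\bP^2\times\bP^2&\text{one }(1,1)\text{-form}&
\left(\begin{smallmatrix}2&4\\4&2\end{smallmatrix}\right)&12\\
\text{2-8}&\bP^3\times\bP^2&x_iy_j=x_jy_i\ \ (0\le i<j\le2)&
\left(\begin{smallmatrix}4&4\\4&2\end{smallmatrix}\right)&8\\
\text{3-1}&(\bP^1)^3&\text{none}&
\left(\begin{smallmatrix}0&2&2\\2&0&2\\2&2&0\end{smallmatrix}\right)&16
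\end{array}
\]
In Family 2-8 we have $H_1=H$ and $H_2=H-E$. The basis $h_1,h_1-h_2$ gives the matrix $\mathrm{diag}(4,-2)$ used in \cite{JM}.

\begin{definition}\label{def:general}
The threefold $X$ is \emph{$Z$-general} if $\NS(Z)$ is isometric to $L$. By comparing discriminants, this holds if and only if the $h_i$ form a basis of $\NS(Z)$.
\end{definition}

Since $\cO_Y(Z)$ is very ample and $\cO_Y(K_Y+Z)$ is trivial, the Noether--Lefschetz theorem \cite[Theorem 1]{RS} gives $\Pic Y\simeq\Pic Z$ for very general $Z$. Hence a very general $X$ is $Z$-general.

Each $Y$ has a $\bP^1$-bundle structure $p\colon Y\to B$ with $D$ of degree one on the fibres. It is the chosen projection to $\bP^2$ in Family 2-6(b), the projection to $\bP^2$ in Family 2-8, and the projection to the first two factors in Family 3-1. Put $\cB=p^*\Db(B)$. The projective bundle formula reads
\begin{equation}\label{eq:sod}
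\Db(Y)=\langle\cB(-D),\cB\rangle.
\end{equation}
As $f_*\cO_X=\cO_Y\oplus\cO_Y(-D)$, the functor $f^*$ is fully faithful on $\cB$.

\begin{lemma}\label{lem:uniform}
In all three families, $\cA_X\simeq(f^*\cB)^\perp$.
\end{lemma}

\begin{proof}
In Family 2-6(b) this is the definition. In the other two families, $f^*\cB$ is generated by the exceptional collections
\[
\cO(-H_2),\cO,\cO(H_2)\qquad\text{and}\qquad\cO(-H_1-H_2),\cO,\cO(H_1),\cO(H_2),
\]
respectively. By Lemma \ref{lem:rotate}, we may twist the first bundle by $D$ and move it to the end. This yields
\[
\cO,\cO(H-E),\cO(H)\qquad\text{and}\qquad\cO,\cO(H_1),\cO(H_2),\cO(H_3).
\]
These are the collections defining $\cA_X$, up to a twist by $H$ in the first case.
\end{proof}

From now on we take $\cA_X=(f^*\cB)^\perp$.

\subsection{Verra fourfolds}
A Verra fourfold $V_F$ has an equation $t^2=F(x,y)$, where $F(x,y)=y^{\mathsf T}M(x)y$ and $M$ is a symmetric $3\times3$ matrix of quadratic forms in $x$. Set $F^\vee(x,y)=F(y,x)$. We write $F\sim F'$ if $F'(x,y)=F(g_1x,g_2y)$ for some $g_1,g_2\in\GL_3(\bC)$. Clearly $V_{F'}\simeq V_F$ whenever $F'\sim F$ or $F'\sim F^\vee$.

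Projection to $x$ makes $V_F$ a quadric surface bundle, with discriminant sextic $C_F=\{\det M=0\}$. When $C_F$ is smooth, Theorem \ref{thm:quadric} provides a double plane $S_F$ and a class $\alpha_F\in\Br(S_F)_2$ with
\begin{equation}\label{eq:twisted}
\cA_{V_F}\simeq\Db(S_F,\alpha_F).
\end{equation}

\begin{lemma}\label{lem:swap}
We have $\cA_{V_F}\simeq\cA_{V_{F^\vee}}$.
\end{lemma}

\begin{proof}
The canonical bundle is $\cO(-2,-2)$. By Lemma \ref{lem:rotate}, $\cA_{V_F}$ is therefore equivalent to the right orthogonal to
\[
\cO(0,-1),\ \cO(-1,0),\ \cO,\ \cO(1,0),\ \cO(0,1),\ \cO(1,1).
\]
This set of line bundles is symmetric in the two factors.
\end{proof}

\section{The threefold is determined by the transcendental lattice}\label{sec:lattice}

This section is devoted to the following statement.

\begin{theorem}\label{thm:lattice}
Let $X$ and $X'$ be as in Theorem \ref{thm:A}. If $T(Z)$ and $T(Z')$ are Hodge isometric, then $X\simeq X'$.
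\end{theorem}

With Verra fourfolds in mind, we allow $L$ in the next two results to be either a lattice from Section \ref{sec:families} or the lattice $\bZ h_1$ with $h_1^2=2$. A \emph{symmetry} of $L$ is an isometry that permutes the basis $h_1,\dots,h_r$.

\begin{lemma}\label{lem:discriminant}
Every isometry of $A_L$ is induced by $\pm\sigma$ for a symmetry $\sigma$ of $L$.
\end{lemma}

\begin{proof}
If $r=1$, then $A_L=\bZ/2\bZ$ and there is nothing to prove. In the other cases all entries of the Gram matrix are even, so the $2$-torsion subgroup of $A_L$ is $\frac12L/L$. By counting elements, $A_L$ is generated by this subgroup and the class $w$ in the table, whose order we call $n$. The table lists the values of $q$ modulo $2\bZ$ on all elements of order $2$ or $n$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
&w&n&q(h_i/2)&\text{other, order }2&q(\pm w)&\text{other, order }n\\ \hline
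\text{2-6(b)}&\frac13(h_1+h_2)&3&\frac12,\ \frac12&1&\frac43&\text{none}\\
\text{2-8}&\frac14h_1&4&1,\ \frac12&\frac32&\frac14&\frac74\\
\text{3-1}&\frac14(h_1+h_2+h_3)&4&0,\ 0,\ 0&1&\frac34&\frac74
\end{array}
\]
(The elements in the last column are $\pm w+h_2/2$ for 2-8 and $\pm w+h_i/2$ for 3-1.) So an isometry of $A_L$ sends $w$ to $\pm w$, and it permutes the classes $h_i/2$ in the same way as some symmetry $\sigma$. Since $\sigma$ fixes $w$ and $-\id$ fixes each $h_i/2$, the isometry equals $\pm\sigma$.
\end{proof}

\begin{proposition}\label{prop:marked}
Let $Z$ and $Z'$ be K3 surfaces with divisor classes $h_i$ and $h_i'$, both having the Gram matrix of $L$, such that $\sum h_i$ and $\sum h_i'$ are ample. Assume that the $h_i$ form a basis of $\NS(Z)$. For every Hodge isometry $\psi\colon T(Z')\to T(Z)$ there are an isomorphism $\varphi\colon Z\to Z'$ and a symmetry $\sigma$ with
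\[
\varphi^*|_{T(Z')}=\pm\psi\qquad\text{and}\qquad\varphi^*h_i'=\sigma(h_i)\quad\text{for all }i.
\]
\end{proposition}

\begin{proof}
Because of $\psi$, the lattice $\NS(Z')$ has the same rank and discriminant as $\NS(Z)=L$. It contains the copy of $L$ spanned by the $h_i'$, so it equals this copy. Thus $\psi$ induces an isometry of $A_L$. After replacing $\psi$ by $-\psi$ if necessary, this isometry comes from a symmetry $\sigma$, by Lemma \ref{lem:discriminant}. The isometry $h_i'\mapsto\sigma(h_i)$ sends $\sum h_i'$ to $\sum h_i$, so Theorem \ref{thm:torelli} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Take $\varphi$ and $\sigma$ from Proposition \ref{prop:marked}. The symmetry $\sigma$ only permutes factors of $\Pi$ of equal dimension. Moving $Y'$ and $Z'$ by this permutation, we may assume $\varphi^*h_i'=h_i$ for all $i$.

Each projection $p_i\colon Y\to\bP^{n_i}$ is a projective bundle, a blow-up of a point, or a product projection, and so $p_{i*}\cO_Y=\cO$. It follows that $H^0(Y,H_i)=H^0(\bP^{n_i},\cO(1))$ and that $\cO_Y(-H_i)$ has no cohomology. By Serre duality, neither has $\cO_Y(H_i-Z)$. Hence $Z\to\bP^{n_i}$ is the map given by the complete linear system $|h_i|$, and likewise for $Z'$. Therefore $\varphi$ extends to an automorphism $\widetilde\varphi\in\prod_i\Aut(\bP^{n_i})$ of $\Pi$.

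The threefold $Y$ is cut out by forms of multidegree $(1,\dots,1)$. Any such form vanishing on $Z$ vanishes on $Y$, because $H^0(Y,D-Z)=H^0(Y,-D)=0$. So $Y$ is the common zero locus of the $(1,\dots,1)$-forms vanishing on $Z$, and the same description holds for $Y'$. Consequently $\widetilde\varphi$ maps the pair $(Y,Z)$ onto $(Y',Z')$. As it preserves $D$, it lifts to an isomorphism of the double covers.
\end{proof}

\section{The twisted K3 surfaces of a Verra fourfold}\label{sec:verra}

The goal of this section is the analogue of Theorem \ref{thm:lattice} for Verra fourfolds.

\begin{theorem}\label{thm:verra}
Let $F$ be very general, and let $F'$ be such that $C_{F'}$ is smooth. If $\Db(S_F,\alpha_F)\simeq\Db(S_{F'},\alpha_{F'})$, then $F'\sim F$ or $F'\sim F^\vee$.
\end{theorem}

\subsection{Recovering the equation}
Assume that $C=C_F$ is smooth, and define $\cL_F$ by
\begin{equation}\label{eq:resolution}
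0\longrightarrow\cO_{\bP^2}(-2)^{\oplus3}\xrightarrow{\ M\ }\cO_{\bP^2}^{\oplus3}\longrightarrow\cL_F\longrightarrow0.
\end{equation}
Smoothness forces $M$ to have rank $2$ along $C$. So $\cL_F$ is a line bundle on $C$, and its global sections have a basis $s_1,s_2,s_3$ coming from $\cO^{\oplus 3}$. On $C$, the adjugate matrix of $M$ is nowhere zero and annihilates the image of $M$. It therefore defines an isomorphism
\begin{equation}\label{eq:square}
\cL_F^{\otimes2}\simeq\cO_C(4),\qquad s_is_j\longmapsto(\adj M)_{ij}.
\end{equation}

\begin{lemma}\label{lem:matrix}
If $C_F=C_{F'}$ is smooth and $\cL_F\simeq\cL_{F'}$, then $F'(x,y)=F(x,gy)$ for some $g\in\GL_3(\bC)$.
\end{lemma}

\begin{proof}
Taking global sections, the isomorphism lifts to the resolutions \eqref{eq:resolution}. Hence $PM=M'Q$ with $P,Q\in\GL_3(\bC)$. Put $N=Q^{\mathsf T}P$. The matrix $NM=Q^{\mathsf T}M'Q$ is symmetric, so $NM=MN^{\mathsf T}$. As $R=\sqrt N$ is a polynomial in $N$, also $RM=MR^{\mathsf T}$. Thus $Q^{\mathsf T}M'Q=R^2M=RMR^{\mathsf T}$.
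\end{proof}

\begin{proposition}\label{prop:reconstruction}
Assume that $C_F$ and $C_{F'}$ are smooth and that $S_F$ has Picard rank one. If $(S_F,\alpha_F)\simeq(S_{F'},\alpha_{F'})$, then $F\sim F'$.
\end{proposition}

\begin{proof}
The isomorphism preserves the ample generator $h$ of the Picard group, so it covers an automorphism of $\bP^2$. After changing the coordinates $x$, we may assume that $F$ and $F'$ have the same sextic $C$, the same double plane $S$ and the same Brauer class. Put $U=\bP^2\setminus C$, and let $\pi\colon\widetilde U\to U$ be the \'etale double cover induced by $S$. We claim that
\begin{equation}\label{eq:injective}
\pi^*\colon\Br(U)\longrightarrow\Br(\widetilde U)\quad\text{is injective.}
\end{equation}
Indeed, $S\setminus\widetilde U$ is an irreducible curve of class $3h$, so $\cO(\widetilde U)^*=\bC^*$ and $\Pic\widetilde U=\bZ/3\bZ$. Both $H^2(\mu_2,\bC^*)$ and $H^1(\mu_2,\bZ/3\bZ)$ vanish, and the claim follows from the Hochschild--Serre spectral sequence for $\mathbf G_m$.

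Over $U$, the even Clifford algebra of the ternary form $F$ is a rank $4$ Azumaya algebra. Call its class $\beta_F$. This algebra is contained in the even Clifford algebra of $F-t^2$. The inclusion induces a homomorphism between two rank $4$ Azumaya algebras on $\widetilde U$, and any such homomorphism is an isomorphism. Thus $\pi^*\beta_F=\alpha_F|_{\widetilde U}$, and \eqref{eq:injective} gives $\beta_F=\beta_{F'}$.

We now compare residues along $C$. By \eqref{eq:square}, the minor $m=(\adj M)_{33}$ restricts to $s_3^2\neq0$ on $C$. So over the local ring of $\bP^2$ at the generic point of $C$, the form $F/x_0^2$ diagonalises as $\langle a,b,c\rangle$, where $a,b$ are units with $ab=m/x_0^4$ and $c$ is a uniformiser. Its even Clifford algebra is the quaternion algebra $(-ab,-ac)$. The residue of this algebra along $C$ is the class of $m/x_0^4$ in $\bC(C)^*$ modulo squares.

Hence $m/m'=e^2$ for some $e\in\bC(C)^*$. Then $\operatorname{div}(s_3)-\operatorname{div}(s_3')=\operatorname{div}(e)$, so $\cL_F\simeq\cL_{F'}$. We conclude by Lemma \ref{lem:matrix}.
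\end{proof}

\begin{lemma}\label{lem:verygeneral}
For very general $F$, the curves $C_F$ and $C_{F^\vee}$ are smooth, $S_F$ has Picard rank one, and $F\not\sim F^\vee$.
\end{lemma}

\begin{proof}
For general $F$, the map $x\mapsto M(x)$ is a general translate of the Veronese embedding $\bP^2\to\bP^5$. The cubic of singular conics is smooth outside a surface, so its preimage $C_F$ is smooth by Kleiman's transversality theorem. The same goes for $C_{F^\vee}$.

Consider the map $\bC^{36}\to\bC^{28}$ sending $F$ to $\det M$. On a given smooth sextic, $\cO_C(4)$ has finitely many square roots. By \eqref{eq:square} and Lemma \ref{lem:matrix}, the fibre over its equation is a finite union of orbits of the $8$-dimensional group $\{g\mid\det g=\pm1\}$. So the map is dominant, and $C_F$ is a very general sextic when $F$ is very general. In particular $S_F$ has Picard rank one, and $C_F$ has no non-trivial projective automorphism.

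Suppose that such an $F$ satisfies $F(y,x)=F(g_1x,g_2y)$. Put $G(x,y)=F(x,g_2y)$ and $g=g_1g_2$, so that $G(y,x)=G(gx,y)$. Applying this twice gives $G(x,y)=G(gx,gy)$. Hence $g$ preserves $C_G=C_F$, so $g$ is a scalar and $G^\vee=\pm G$. The symmetric and antisymmetric forms have dimensions $21$ and $15$. Therefore $F$ lies in a fixed constructible set of dimension at most $21+9<36$, which a general $F$ avoids.
\end{proof}

\subsection{The pigeonhole argument}

\begin{lemma}\label{lem:pigeonhole}
Let $(S_i,\alpha_i)$, $i=1,2,3$, be K3 surfaces of degree $2$ with classes $\alpha_i\in\Br(S_i)_2$, and assume that $S_1$ has Picard rank one. If the categories $\Db(S_i,\alpha_i)$ are all equivalent, then two of the pairs $(S_i,\alpha_i)$ are isomorphic.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:derived}, we may identify the three lattices $T(S_i,\alpha_i)$ with one Hodge lattice $T$ of rank $21$. So every $S_i$ has Picard rank one, and $T_i=T(S_i)\subset T\otimes\bQ$ is an even lattice of discriminant $2$ containing $T$ with index at most $2$.

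It suffices to show that $T_i=T_j$ for some $i\ne j$. Indeed, Proposition \ref{prop:marked} with $r=1$ then gives an isomorphism $S_i\simeq S_j$ that matches the kernels of $\alpha_i$ and $\alpha_j$, and a character of order at most $2$ is determined by its kernel.

Suppose that the $T_i$ are distinct. Having equal discriminants, they all contain $T$ with index $2$, so $|A_T|=8$. Let $v_i\in A_T$ generate $T_i/T$. Then $q(v_i)=0$. For $i\neq j$ we have $b(v_i,v_j)=\frac12$, since otherwise $T_i+T_j$ would be an integral lattice of discriminant $8/16$. Thus $v=v_1+v_2+v_3$ is orthogonal to every $v_i$, and it is non-zero because $q(v)=1$. The $v_i$ are then independent over $\bZ/2\bZ$, so they generate $A_T$. This puts $v\neq0$ in the radical of $b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:verra}]
Let $F$ be as in Lemma \ref{lem:verygeneral}. By \eqref{eq:twisted} and Lemma \ref{lem:swap}, the twisted K3 surfaces of $F$, $F^\vee$ and $F'$ are derived equivalent. They all have Picard rank one by Theorem \ref{thm:derived}, and two of them are isomorphic by Lemma \ref{lem:pigeonhole}. By Proposition \ref{prop:reconstruction}, two of the three forms are related by $\sim$. Since $F\not\sim F^\vee$, one of these two is $F'$.
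\end{proof}

\section{Equivariant Kuznetsov components}\label{sec:equivariant}

We return to the threefolds. No generality assumption is needed in this section.

\begin{theorem}\label{thm:equivariant}
Let $X$ and $X'$ be smooth members of Family 2-6(b), 2-8 or 3-1. If $\cA_X\simeq\cA_{X'}$, then $\Db(Z)\simeq\Db(Z')$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:lift} and \ref{prop:branch} below, $\Db(Z)\simeq\cA_X^{\mu_2}\simeq\cA_{X'}^{\mu_2}\simeq\Db(Z')$.
\end{proof}

\begin{proposition}\label{prop:serre}
The Serre functor of $\cA_X$ is $\tau[2]$.
\end{proposition}

\begin{proof}
The fibre product $X\times_YX$ is the union of the diagonal and the graph of the involution. They meet along the ramification divisor, whose class is $D$. This gives a functorial triangle
\[
\tau\cF\longrightarrow f^*\bigl((f_*\cF)(D)\bigr)\longrightarrow\cF(D)\longrightarrow\tau\cF[1].
\]
Let $\cF,\cG\in\cA_X$. By adjunction and \eqref{eq:sod}, we have $f_*\cF\in\cB^\perp=\cB(-D)$. So the second term lies in $f^*\cB$ and has no non-zero morphisms to any shift of $\cG$. Serre duality on $X$ now gives
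\begin{equation}\label{eq:serre}
\Hom(\cG,\cF)^*\simeq\Hom(\cF(D),\cG[3])\simeq\Hom(\tau\cF[1],\cG[3])\simeq\Hom(\cF,\tau\cG[2]).
\end{equation}
These isomorphisms are natural in $\cF$ and $\cG$, and they commute with shifts up to signs that do not depend on $X$.
\end{proof}

\begin{proposition}\label{prop:lift}
Every equivalence $\Phi\colon\cA_X\to\cA_{X'}$ lifts to an equivalence $\cA_X^{\mu_2}\simeq\cA_{X'}^{\mu_2}$.
\end{proposition}

\begin{proof}
Comparing \eqref{eq:serre} for $X$ and $X'$, the Yoneda lemma gives a natural isomorphism $\theta_\cF\colon\Phi\tau\cF\to\tau'\Phi\cF$. It commutes with shifts, as the signs for $X$ and $X'$ cancel. The natural automorphism $u_\cF=\tau'(\theta_\cF)\,\theta_{\tau\cF}$ of $\Phi\cF$ satisfies
\[
\theta_\cF\,u_{\tau\cF}=\theta_\cF\,\tau'(\theta_{\tau\cF})\,\theta_\cF=\tau'(u_\cF)\,\theta_\cF.
\]
By Lemma \ref{lem:sqrt}, the automorphism $r_\cF=(\sqrt{u_\cF})^{-1}$ is natural, commutes with shifts, and satisfies $\theta_\cF\,r_{\tau\cF}=\tau'(r_\cF)\,\theta_\cF$. Replacing $\theta_\cF$ by this last composite turns $u_\cF$ into $r_\cF u_\cF r_\cF=\id$. So we may assume $u=\id$.

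Given $\phi\colon\cF\to\tau\cF$, put $\phi'=\theta_\cF\,\Phi(\phi)$. Naturality of $\theta$ gives
\[
\tau'(\phi')\,\phi'=u_\cF\,\Phi\bigl(\tau(\phi)\phi\bigr)=\Phi\bigl(\tau(\phi)\phi\bigr).
\]
Hence $\phi\mapsto\phi'$ is a natural bijection between the equivariant structures on $\cF$ and those on $\Phi\cF$, and $(\cF,\phi)\mapsto(\Phi\cF,\phi')$ is an equivalence. It is exact because it commutes with shifts and distinguished triangles are detected on underlying objects.
\end{proof}

\begin{proposition}\label{prop:branch}
There is an equivalence $\cA_X^{\mu_2}\simeq\Db(Z)$.
\end{proposition}

\begin{proof}
Let $\chi$ be the non-trivial character of $\mu_2$, so that the equivariant canonical bundle is $f^*\cO_Y(-D)\otimes\chi$. Theorem \ref{thm:root}, the decomposition \eqref{eq:sod} and Serre duality give
\[
\Db(X)^{\mu_2}=\langle f^*\cB(-D),\,f^*\cB,\,j_*\Db(Z)\rangle=\langle f^*\cB,\,j_*\Db(Z),\,f^*\cB\otimes\chi\rangle.
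\]
Mutating the middle term of the last decomposition to the left, we get $\Db(Z)\simeq\langle f^*\cB,f^*\cB\otimes\chi\rangle^\perp$. An equivariant object lies in this orthogonal exactly when its underlying object lies in $(f^*\cB)^\perp=\cA_X$.
\end{proof}

\section{Categorical Torelli theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:equivariant} turns the equivalence $\cA_X\simeq\cA_{X'}$ into an equivalence $\Db(Z)\simeq\Db(Z')$. Theorem \ref{thm:derived} then provides a Hodge isometry $T(Z)\simeq T(Z')$, and Theorem \ref{thm:lattice} gives $X\simeq X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $V=V_F$ and $V'=V_{F'}$. By \eqref{eq:twisted}, the hypothesis says that $\Db(S_F,\alpha_F)\simeq\Db(S_{F'},\alpha_{F'})$. Theorem \ref{thm:verra} gives $F'\sim F$ or $F'\sim F^\vee$, and in both cases $V'\simeq V$.
\end{proof}

\end{document}
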